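\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Upper-modular elements of lattices of varieties]{Upper-modular elements of the lattices\\ of monoid and semigroup varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all upper-modular elements of the lattice $\mathbb{MON}$ of monoid varieties: apart from the variety of all monoids, they are exactly the commutative varieties and the completely regular ones. This answers two questions of Gusev; in particular, an upper-modular element of $\mathbb{MON}$ need not be codistributive. We also prove that Vernikov's necessary condition for a semigroup variety of degree $\le2$ to be upper-modular is sufficient. This finishes the description of upper-modular elements in the lattice of semigroup varieties as well.
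\end{abstract}

\maketitle

\section{Introduction and summary}
\label{section intr}

Neither the lattice $\mathbb{SEM}$ of semigroup varieties nor the lattice $\mathbb{MON}$ of monoid varieties satisfies a non-trivial identity. Much work has therefore gone into finding the individual varieties at which the modular or the distributive law does hold. Accounts of this work are given in~\cite{Vernikov-15} for semigroups and in~\cite[Section~9]{Gusev-Lee-Vernikov-22} for monoids.

We are concerned with the following notions. An element $x$ of a lattice $L$ is
\begin{align*}
&\text{\emph{upper-modular} if}&&\forall\,y,z\in L\colon\quad y\le x\longrightarrow x\wedge(y\vee z)=y\vee(x\wedge z);\\
&\text{\emph{codistributive} if}&&\forall\,y,z\in L\colon\quad x\wedge(y\vee z)=(x\wedge y)\vee(x\wedge z);\\
&\text{\emph{modular} if}&&\forall\,y,z\in L\colon\quad y\le z\longrightarrow(x\vee y)\wedge z=(x\wedge z)\vee y.
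\end{align*}
It is \emph{neutral} if it generates a distributive sublattice together with any two elements of $L$. Codistributivity implies upper-modularity. The other types of elements mentioned below are defined in~\cite{Vernikov-15}.

Special elements of $\mathbb{MON}$ were first studied by Gusev~\cite{Gusev-18}. He found the neutral and the costandard elements, and showed that exactly four varieties are both modular and upper-modular. Descriptions of the standard~\cite{Gusev-20}, the cancellable~\cite{Gusev-Lee-21}, the distributive and the lower-modular~\cite{Gusev-22}, and most recently the modular elements~\cite{Gusev-25} followed. Of the nine types usually considered, this leaves the upper-modular and the codistributive elements.

Call a variety \emph{completely regular} if all its members are unions of groups, and let $\mathbf{MON}$ be the variety of all monoids. By~\cite{Gusev-18}, commutative monoid varieties are codistributive, while an upper-modular variety other than $\mathbf{MON}$ must be commutative or completely regular. To our knowledge, the completely regular case has remained open since then. Gusev asked whether all completely regular monoid varieties are upper-modular, and whether some upper-modular element of $\mathbb{MON}$ fails to be codistributive~\cite[Questions~4.1 and~4.2]{Gusev-18}; see also~\cite[Section~9]{Gusev-Lee-Vernikov-22}.

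Let $\mathbf D$ be the monoid variety given by the identities $x^2\approx x^3$ and $x^2y\approx xyx\approx yx^2$. The first main result removes the modularity hypothesis from the classification in~\cite[Theorem~1.2]{Gusev-18}.

\begin{theorem}
\label{MON theorem}
The following conditions on a monoid variety $\mathbf V$ are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\mathbf V$ is an upper-modular element of $\mathbb{MON}$;
\item[\textup{(ii)}] $\mathbf V$ is commutative, or completely regular, or equal to $\mathbf{MON}$;
\item[\textup{(iii)}] $\mathbf D\nsubseteq\mathbf V$ or $\mathbf V=\mathbf{MON}$.
\end{itemize}
\end{theorem}

So the first of the two questions has an affirmative answer. The same is true of the second one.

\begin{corollary}
\label{umod not codistr}
Some varieties of periodic groups are upper-modular but not codistributive elements of $\mathbb{MON}$.
\end{corollary}

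Our method also settles the corresponding problem for semigroups. A semigroup variety has \emph{degree $\le2$} if all its nilsemigroups have zero multiplication, and \emph{degree $>2$} otherwise. Vernikov~\cite{Vernikov-08a,Vernikov-08b} described the upper-modular elements of $\mathbb{SEM}$ of degree $>2$. For degree $\le2$ he obtained a necessary condition and left its sufficiency open; see~\cite[Subsection~3.8]{Vernikov-15}. Writing $\var\Sigma$ for the semigroup variety given by the identities $\Sigma$, put
\begin{align*}
\mathbf{LZ}&=\var\{xy\approx x\},&\mathbf P&=\var\{xy\approx x^2y,\ x^2y^2\approx y^2x^2\},\\
\mathbf{RZ}&=\var\{xy\approx y\},&\overleftarrow{\mathbf P}&=\var\{xy\approx xy^2,\ x^2y^2\approx y^2x^2\}.
\end{align*}
A variety has \emph{completely regular square} if $S^2$ is a union of groups for each of its members $S$. Equivalently, it satisfies $xy\approx(xy)^{n+1}$ for some $n\ge1$.

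\begin{theorem}
\label{SEM theorem}
A semigroup variety $\mathbf V$ of degree $\le2$ is an upper-modular element of $\mathbb{SEM}$ if and only if one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $\mathbf V$ has completely regular square;
\item[\textup{(b)}] $\mathbf V=\mathbf K\vee\mathbf P$, where $\mathbf K$ is completely regular and $\mathbf{RZ}\nsubseteq\mathbf K$;
\item[\textup{(c)}] $\mathbf V=\mathbf K\vee\overleftarrow{\mathbf P}$, where $\mathbf K$ is completely regular and $\mathbf{LZ}\nsubseteq\mathbf K$.
\end{itemize}
\end{theorem}

Together with~\cite{Vernikov-08b}, this gives all upper-modular elements of $\mathbb{SEM}$. In both theorems the necessity of the listed conditions was known, and what is new is their sufficiency in the non-commutative case. It rests on the next statement.

\begin{proposition}
\label{SCR are umod}
Every semigroup variety with completely regular square, and in particular every completely regular semigroup variety, is an upper-modular element of $\mathbb{SEM}$.
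\end{proposition}

The closest earlier results concern the modular law \emph{inside} these classes. Pastijn~\cite{Pastijn-90,Pastijn-91} and Petrich and Reilly~\cite{Petrich-Reilly-90} proved that the lattice of completely regular varieties is modular. Volkov and Ershova~\cite{Volkov-Ershova-91} extended this to varieties with completely regular square (according to~\cite{Ershova-Volkov-26}, a lacuna in their proof was found and filled by Shaprynski\v{\i}). In Proposition~\ref{SCR are umod} the variety playing the role of $z$ is arbitrary and need not even be periodic. We do not use these modularity theorems, but we borrow techniques from the same circle of work. The induction on the number of letters goes back to Green and Rees~\cite{Green-Rees-52}, and the congruence $\rho_0$ of Section~\ref{section congruences} is a version of an operator used by Pol\'ak~\cite{Polak-85} and Pastijn~\cite{Pastijn-91} for completely regular semigroups.

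There are three more sections. Section~\ref{section preliminaries} fixes notation and states the results that we quote. In Section~\ref{section congruences} we prove a modular law for fully invariant congruences on the free semigroup. The statements above are deduced from it in Section~\ref{section proofs}.

\section{Preliminaries}
\label{section preliminaries}

We begin with the link between the two lattices and the known parts of the two theorems.

\begin{proposition}[see {\cite[Proposition~2.1]{Gusev-18}}]
\label{embedding}
Assigning to each monoid variety the semigroup variety generated by its members defines a lattice embedding of $\mathbb{MON}$ into $\mathbb{SEM}$.
\end{proposition}

\begin{proposition}[{\cite[Propositions~1.3 and~1.4, Lemma~2.6]{Gusev-18}}]
\label{known MON}
Let $\mathbf V$ be a monoid variety.
\begin{itemize}
\item[\textup{a)}] If $\mathbf V\ne\mathbf{MON}$ is upper-modular in $\mathbb{MON}$, then it is commutative or completely regular.
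\item[\textup{b)}] If $\mathbf V$ is commutative, then it is codistributive in $\mathbb{MON}$.
\item[\textup{c)}] If $\mathbf V$ is neither commutative nor completely regular, then $\mathbf D\subseteq\mathbf V$.
\end{itemize}
\end{proposition}

\begin{proposition}[\cite{Vernikov-08b}]
\label{known SEM}
An upper-modular element of $\mathbb{SEM}$ of degree $\le2$ satisfies one of the conditions \textup{(a)--(c)} of Theorem~\textup{\ref{SEM theorem}}.
\end{proposition}

From now on, varieties are semigroup varieties unless monoids are mentioned. Let $\mathbf{SL}$ be the variety of semilattices and $\mathbf{ZM}$ the variety of semigroups with zero multiplication. We shall have to verify the equality
\begin{equation}
\label{umod law}
\mathbf V\wedge(\mathbf Y\vee\mathbf Z)=\mathbf Y\vee(\mathbf V\wedge\mathbf Z)
\end{equation}
for varieties with $\mathbf Y\subseteq\mathbf V$. The following reduction is standard.

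\begin{lemma}
\label{reduction}
Let $\mathbf Y\subseteq\mathbf V$. If~\eqref{umod law} holds after $\mathbf V$, $\mathbf Y$ and $\mathbf Z$ are replaced by their joins with $\mathbf{SL}\vee\mathbf{ZM}$, then it holds for $\mathbf V$, $\mathbf Y$ and $\mathbf Z$.
\end{lemma}

\begin{proof}
The variety $\mathbf A=\mathbf{SL}\vee\mathbf{ZM}$ is neutral in $\mathbb{SEM}$~\cite[Proposition~4.1]{Volkov-05}. Hence the map $\mathbf X\mapsto(\mathbf X\wedge\mathbf A,\mathbf X\vee\mathbf A)$ is a lattice embedding~\cite[Theorem~254]{Gratzer-11}. In the first coordinate~\eqref{umod law} holds because the subvarieties of $\mathbf A$ form a four-element Boolean lattice. In the second one it holds by assumption.
\end{proof}

Let $F$ be the free semigroup on a countably infinite alphabet, and let $F^1$ be $F$ with the empty word adjoined. Words are set in bold and are non-empty unless they are said to lie in $F^1$. The \emph{content} $\con(\mathbf w)$ is the set of letters of $\mathbf w$. A letter of $\mathbf w$ is \emph{simple} if it occurs in $\mathbf w$ once and \emph{multiple} otherwise. The \emph{initial part} $\ini(\mathbf w)$ is obtained from $\mathbf w$ by keeping only the first occurrence of each letter. We write $\sigma(\mathbf w)$ for the last letter of $\ini(\mathbf w)$ and $0(\mathbf w)$ for the prefix of $\mathbf w$ that precedes the first occurrence of $\sigma(\mathbf w)$. Thus $\con(0(\mathbf w))=\con(\mathbf w)\setminus\{\sigma(\mathbf w)\}$.

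An identity holds in $\mathbf{SL}$ exactly when its sides have equal contents. A non-trivial identity holds in $\mathbf{ZM}$ exactly when both its sides have length at least~$2$. The identities of $\mathbf P$ are also known.

\begin{lemma}[\cite{Golubov-Sapir-82}]
\label{word problem P}
The variety $\mathbf P$ satisfies $\mathbf u\approx\mathbf v$ if and only if $\con(\mathbf u)=\con(\mathbf v)$ and either the last letter of each of the words $\mathbf u$, $\mathbf v$ is multiple in that word, or $\mathbf u$ and $\mathbf v$ end with the same letter and it is simple in both.
\end{lemma}

In particular, $\mathbf{SL}\vee\mathbf{ZM}\subseteq\mathbf P$. For Green's relations $\mathcal R$, $\mathcal L$, $\mathcal H$ and for basic facts on completely simple and completely regular semigroups, see~\cite{Petrich-Reilly-99}.

\section{On fully invariant congruences on the free semigroup}
\label{section congruences}

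By a \emph{theory} we mean a fully invariant congruence on $F$ that relates only words of equal content. Theories correspond to the varieties containing $\mathbf{SL}$. Intersections and joins of theories are theories.

For a theory $\rho$, we write $\mathbf u\sim_\rho\mathbf v$ if $\mathbf{ur}\mathrel\rho\mathbf{vs}$ for some $\mathbf r,\mathbf s\in F^1$. This relation is reflexive and symmetric, and it is preserved by substitutions and by multiplication on the left. It need not be transitive. If $\con(\mathbf u)=\con(\mathbf v)=C$, then $\mathbf r$ and $\mathbf s$ can be taken to involve only letters from $C$: substitute a letter from $C$ for every letter outside $C$.

Define a relation $\rho_0$ on $F$ by
\[
\mathbf p\mathrel{\rho_0}\mathbf q\iff\con(\mathbf p)=\con(\mathbf q)\text{ and }\mathbf{pw}\sim_\rho\mathbf{qw}\text{ for all }\mathbf w\in F.
\]
It is enough to check the last condition when $\mathbf w$ is one letter $z\notin\con(\mathbf p)$, because any word can then be substituted for $z$.

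\begin{lemma}
\label{derived theory}
If $\rho$ is a theory, then $\rho_0$ is a theory containing $\rho$.
\end{lemma}

\begin{proof}
Clearly, $\rho_0$ is symmetric and contains $\rho$. Let $\mathbf p\mathrel{\rho_0}\mathbf q\mathrel{\rho_0}\mathbf t$ and $\mathbf w\in F$. Choose $\mathbf r,\mathbf s\in F^1$ with $\mathbf{qwr}\mathrel\rho\mathbf{tws}$. Applying the definition of $\mathbf p\mathrel{\rho_0}\mathbf q$ to the word $\mathbf{wr}$, we find $\mathbf r',\mathbf s'\in F^1$ such that
\[
\mathbf{pwrr}'\mathrel\rho\mathbf{qwrs}'\mathrel\rho\mathbf{twss}'.
\]
So $\rho_0$ is transitive.

If $\mathbf p\mathrel{\rho_0}\mathbf q$, then $\mathbf{apw}\sim_\rho\mathbf{aqw}$ and $\mathbf{paw}\sim_\rho\mathbf{qaw}$ for all words $\mathbf a$, $\mathbf w$. So $\rho_0$ is a congruence. Finally, let $\xi$ be an endomorphism of $F$ and let $z\notin\con(\mathbf p)$. Apply to $\mathbf pz\sim_\rho\mathbf qz$ a substitution that agrees with $\xi$ on $\con(\mathbf p)$ and sends $z$ to $\mathbf w$. This gives $\xi(\mathbf p)\mathbf w\sim_\rho\xi(\mathbf q)\mathbf w$, so $\rho_0$ is fully invariant.
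\end{proof}

The next lemma describes what happens when a theory can change the beginning of a word.

\begin{lemma}
\label{prefixes}
Let $\rho$ be a theory.
\begin{itemize}
\item[\textup{a)}] If $\rho$ relates two words with different first letters, then $\mathbf u\sim_\rho\mathbf v$ for all words $\mathbf u$, $\mathbf v$.
\item[\textup{b)}] If $\rho$ relates two words of length at least $2$ with different prefixes of length~$2$, then $x\mathrel{\rho_0}x^k$ for some $k\ge2$.
\item[\textup{c)}] If $\rho$ relates two words with different initial parts, then there is $N\ge1$ such that $\mathbf w^k\mathbf u\sim_\rho\mathbf w^k\mathbf v$ for all $k\ge N$ and all words $\mathbf w$, $\mathbf u$, $\mathbf v$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Substitute $\mathbf u$ and $\mathbf v$ for the two first letters.

b) It suffices to show that $xy\sim_\rho x^ky$ for distinct letters $x$, $y$ and some $k\ge2$. If the two words have different first letters, this follows from~a). Otherwise we have $xy\mathbf r\mathrel\rho xz\mathbf s$ with $y\ne z$ and $\mathbf r,\mathbf s\in F^1$. By symmetry, we may assume that $y\ne x$. If $z\ne x$, then substituting $xy$ for $z$ gives $xy\sim_\rho x^2y$. If $z=x$, substitute $y$ for all letters other than $x$. The second word contains $y$, so its image begins with $x^ky$ for some $k\ge2$.

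c) The two initial parts list the same letters in different orders. Let $B$ be the set of letters in their longest common prefix, and let $x$ and $y$ be the distinct letters that follow this prefix. The two words then have the form $\mathbf px\mathbf r$ and $\mathbf qy\mathbf s$, where $\mathbf p,\mathbf q,\mathbf r,\mathbf s\in F^1$, $\con(\mathbf p)=\con(\mathbf q)=B$ and $x,y\notin B$. Let $i$ and $j$ be the lengths of $\mathbf p$ and $\mathbf q$, and put $N=\max\{i,j,1\}$. For $k\ge N$, substitute $\mathbf w$ for each letter of $B$, $\mathbf w^{k-i}\mathbf u$ for $x$, and $\mathbf w^{k-j}\mathbf v$ for $y$.
\end{proof}

For the rest of the section, fix $n\ge1$ and let $\kappa$ be the theory of the variety $\var\{xy\approx(xy)^{n+1}\}$. Thus $\mathbf w\mathrel\kappa\mathbf w^{n+1}$ for every word $\mathbf w$ of length at least~$2$. For a theory $\rho$ and a finite set $C$ of letters, let $S_C(\rho)$ be the subsemigroup of $F/\rho$ formed by the classes of words with content $C$. The following fact is essentially contained in~\cite{Volkov-Ershova-91} (see~\cite[Results~2--4]{Ershova-Volkov-26}); we include a proof.

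\begin{lemma}
\label{completely simple}
Let $\rho\supseteq\kappa$ be a theory and $|C|\ge2$. Then $S_C(\rho)$ is a completely simple semigroup satisfying $x\approx x^{n+1}$. Words $\mathbf u$, $\mathbf v$ with content $C$ satisfy $\mathbf u\sim_\rho\mathbf v$ if and only if their classes are $\mathcal R$-related in $S_C(\rho)$. In particular, $\sim_\rho$ is transitive on such words.
\end{lemma}

\begin{proof}
Let $\con(\mathbf u)=C$. We claim that for each $\mathbf p\in F^1$ with $\con(\mathbf p)\subseteq C$ there is $\mathbf q\in F^1$ such that $\mathbf u\mathrel\kappa\mathbf{upq}$. Suppose first that $\mathbf p$ is a letter $x$. The word $\mathbf u^{n+1}$ has a suffix $\mathbf w$ of length at least $2$ that begins with $x$. Then
\[
\mathbf u\mathrel\kappa\mathbf u^{n+1}\mathrel\kappa\mathbf u^{n+1}\mathbf w^n\mathrel\kappa\mathbf{uw}^n,
\]
as required. The general case follows by induction on the length of $\mathbf p$: if $\mathbf u\mathrel\kappa\mathbf{upq}$ and $\mathbf{up}\mathrel\kappa\mathbf{up}x\mathbf q'$, then $\mathbf u\mathrel\kappa\mathbf{up}x\mathbf q'\mathbf q$. Note that $\con(\mathbf q)\subseteq C$ automatically.

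We now have $\mathbf u\mathrel\kappa(\mathbf{up})(\mathbf{qu}^n)$ and $\mathbf{up}\mathrel\kappa\mathbf u(\mathbf u^n\mathbf p)$. So the classes of $\mathbf u$ and $\mathbf{up}$ are $\mathcal R$-related in $S_C(\rho)$. In particular, $a\mathrel{\mathcal R}ab$ for all $a,b\in S_C(\rho)$, and so this semigroup is simple. It satisfies $x\approx x^{n+1}$, whence it is completely simple.

If $\mathbf{ur}\mathrel\rho\mathbf{vs}$ with $\con(\mathbf{rs})\subseteq C$, then the classes of $\mathbf u$ and $\mathbf v$ are both $\mathcal R$-related to the class of $\mathbf{ur}$. The converse implication is evident.
\end{proof}

Call a triple $(\alpha,\eta,\theta)$ of theories \emph{admissible} if
\[
\kappa\subseteq\alpha\subseteq\eta\quad\text{and}\quad\eta\cap\theta\subseteq\alpha.
\]
We stress that $\theta$ is not required to contain $\kappa$.

\begin{lemma}
\label{admissible}
Let $(\alpha,\eta,\theta)$ be an admissible triple.
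\begin{itemize}
\item[\textup{a)}] If $\con(\mathbf u)=\con(\mathbf v)$ has at least two elements, $\mathbf u\sim_\eta\mathbf v$ and $\mathbf u\sim_\theta\mathbf v$, then $\mathbf u\sim_\alpha\mathbf v$.
\item[\textup{b)}] The triple $(\alpha_0,\eta_0,\theta_0)$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
a) Put $C=\con(\mathbf u)$. Choose words $\mathbf p=\mathbf{ur}$ and $\mathbf q=\mathbf{vs}$ with content $C$ such that $\mathbf p\mathrel\theta\mathbf q$. Then $\mathbf p^n\mathbf q\mathrel\theta\mathbf q^{n+1}$. On the other hand, $\mathbf p\sim_\eta\mathbf u\sim_\eta\mathbf v\sim_\eta\mathbf q$. By Lemma~\ref{completely simple}, the class of $\mathbf p^n$ in $S_C(\eta)$ is an idempotent $\mathcal R$-related to the class of $\mathbf q$. It is therefore a left identity for that class, and $\mathbf p^n\mathbf q\mathrel\eta\mathbf q\mathrel\eta\mathbf q^{n+1}$. Since $\eta\cap\theta\subseteq\alpha$, we get $\mathbf p^n\mathbf q\mathrel\alpha\mathbf q^{n+1}$. These two words begin with $\mathbf u$ and $\mathbf v$, respectively.

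b) By Lemma~\ref{derived theory}, the three relations are theories and $\kappa\subseteq\alpha_0$. The inclusion $\alpha_0\subseteq\eta_0$ is clear. Let $(\mathbf p,\mathbf q)\in\eta_0\cap\theta_0$ and $z\notin\con(\mathbf p)$. Part~a) applies to the words $\mathbf pz$ and $\mathbf qz$ and gives $\mathbf p\mathrel{\alpha_0}\mathbf q$.
\end{proof}

We come to the main result of the section.

\begin{proposition}
\label{modular law}
If $(\alpha,\eta,\theta)$ is an admissible triple, then $\eta\cap(\alpha\vee\theta)=\alpha$.
\end{proposition}

\begin{proof}
One inclusion is obvious. For the other, let $(\mathbf u,\mathbf v)\in\eta\cap(\alpha\vee\theta)$ and put $C=\con(\mathbf u)$. There is a chain
\begin{equation}
\label{chain}
\mathbf u=\mathbf w_0,\ \mathbf w_1,\ \dots,\ \mathbf w_m=\mathbf v
\end{equation}
of words with content $C$ in which each step $(\mathbf w_i,\mathbf w_{i+1})$ lies in $\alpha$ or in $\theta$. We prove that $\mathbf u\mathrel\alpha\mathbf v$ by induction on $|C|$, simultaneously for all admissible triples.

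Let $C=\{x\}$. A congruence on the semigroup $\{x,x^2,\dots\}$ other than equality is determined by its index and period. Under intersection of such congruences one takes the maximum of the indices and the least common multiple of the periods. Under join one takes the minimum and the greatest common divisor. So the congruence lattice of this semigroup is distributive. Applying this to the restrictions of $\alpha$, $\eta$ and $\theta$, we get $(\mathbf u,\mathbf v)\in(\eta\cap\alpha)\vee(\eta\cap\theta)=\alpha$.

Now let $|C|\ge2$. We first show that
\begin{equation}
\label{R-related}
\mathbf u\sim_\alpha\mathbf v.
\end{equation}

\emph{Case} 1: \emph{all words in~\eqref{chain} have the same initial part.} Then all the letters $\sigma(\mathbf w_i)$ equal one letter $z$, and each $\mathbf w_i$ begins with $0(\mathbf w_i)z$, where $\con(0(\mathbf w_i))=C\setminus\{z\}$. Hence each pair $(0(\mathbf w_i),0(\mathbf w_{i+1}))$ lies in $\alpha_0$ or in $\theta_0$. In the same way, $\mathbf u\mathrel\eta\mathbf v$ gives $0(\mathbf u)\mathrel{\eta_0}0(\mathbf v)$. By Lemma~\ref{admissible}b) and the induction hypothesis, $0(\mathbf u)\mathrel{\alpha_0}0(\mathbf v)$. Thus
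\[
\mathbf u\sim_\alpha0(\mathbf u)z\sim_\alpha0(\mathbf v)z\sim_\alpha\mathbf v,
\]
and~\eqref{R-related} follows from Lemma~\ref{completely simple}.

\emph{Case} 2: \emph{some step of~\eqref{chain} changes the initial part.} It suffices to find $\rho\in\{\alpha,\theta\}$ and words $\mathbf u^\ast$, $\mathbf v^\ast$ with content $C$ such that
\begin{equation}
\label{three links}
\mathbf u\sim_\alpha\mathbf u^\ast\sim_\rho\mathbf v^\ast\sim_\alpha\mathbf v.
\end{equation}
Indeed, if $\rho=\alpha$, then~\eqref{R-related} follows by transitivity. Let $\rho=\theta$. From $\alpha\subseteq\eta$, $\mathbf u\mathrel\eta\mathbf v$ and the transitivity of $\sim_\eta$ we get $\mathbf u^\ast\sim_\eta\mathbf v^\ast$. Then $\mathbf u^\ast\sim_\alpha\mathbf v^\ast$ by Lemma~\ref{admissible}a), and~\eqref{R-related} follows again.

If $\mathbf u$ and $\mathbf v$ have different first letters, then some step of~\eqref{chain} changes the first letter. By Lemma~\ref{prefixes}a), we obtain~\eqref{three links} with $\mathbf u^\ast=\mathbf u$ and $\mathbf v^\ast=\mathbf v$. So we may assume that $\mathbf u$ and $\mathbf v$ begin with the same letter $x$. Let $\rho\in\{\alpha,\theta\}$ contain a step that changes the initial part, and take $N$ for this theory from Lemma~\ref{prefixes}c).

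Suppose that $\mathbf u$ and $\mathbf v$ have the same prefix $\mathbf w$ of length $2$. Put $\mathbf u^\ast=\mathbf w^{Nn}\mathbf u$ and $\mathbf v^\ast=\mathbf w^{Nn}\mathbf v$. Then $\mathbf u\mathrel\kappa\mathbf u^\ast\sim_\rho\mathbf v^\ast\mathrel\kappa\mathbf v$, which gives~\eqref{three links}.

Suppose, finally, that the prefixes of length $2$ differ. Since $\mathbf u\mathrel\eta\mathbf v$, Lemma~\ref{prefixes}b) gives $x\mathrel{\eta_0}x^{i+1}$ for some $i\ge1$. Some step of~\eqref{chain} also changes the prefix of length $2$. So there is $j\ge1$ such that $(x,x^{j+1})$ lies in $\alpha_0$ or in $\theta_0$. Put $k=Nij$. As $\alpha_0$, $\eta_0$ and $\theta_0$ are congruences, the pair $(x,x^{k+1})$ lies in $\alpha_0$ or in $\eta_0\cap\theta_0$. By Lemma~\ref{admissible}b), it lies in $\alpha_0$ in either case. Each of $\mathbf u$ and $\mathbf v$ consists of $x$ followed by a non-empty word, so the definition of $\alpha_0$ yields $\mathbf u\sim_\alpha x^k\mathbf u$ and $\mathbf v\sim_\alpha x^k\mathbf v$. Since $k\ge N$, we obtain~\eqref{three links} with $\mathbf u^\ast=x^k\mathbf u$ and $\mathbf v^\ast=x^k\mathbf v$. This proves~\eqref{R-related}.

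By Lemma~\ref{completely simple}, the classes of $\mathbf u$ and $\mathbf v$ are $\mathcal R$-related in $S_C(\alpha)$. Reversing all words leaves $\kappa$ unchanged and takes admissible triples to admissible triples. So the same argument shows that these classes are $\mathcal L$-related. They therefore lie in one maximal subgroup $G$ of $S_C(\alpha)$, whose identity is the class of $\mathbf e=\mathbf u^n$.

For $g,h\in G$, write $g\mathrel\tau h$ if some word in the class $g$ is $\theta$-related to some word in the class $h$. The relation $\tau$ is reflexive and compatible with multiplication. It is transitive as well, because $f\mathrel\tau g$ and $g\mathrel\tau h$ imply
\[
f=fg^{-1}g\mathrel\tau gg^{-1}h=h.
\]
Let $g_i$ be the $\alpha$-class of $\mathbf{ew}_i\mathbf e$. It lies in $G$ because $S_C(\alpha)$ is completely simple. We have $g_i\mathrel\tau g_{i+1}$ for each $i<m$, whence $g_0\mathrel\tau g_m$. But $g_0$ and $g_m$ are the classes of $\mathbf u$ and $\mathbf v$. Thus there are words $\mathbf p$, $\mathbf q$ with
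\[
\mathbf u\mathrel\alpha\mathbf p\mathrel\theta\mathbf q\mathrel\alpha\mathbf v.
\]
Since $\alpha\subseteq\eta$ and $\mathbf u\mathrel\eta\mathbf v$, the pair $(\mathbf p,\mathbf q)$ lies in $\eta\cap\theta\subseteq\alpha$. Hence $\mathbf u\mathrel\alpha\mathbf v$.
\end{proof}

\section{Proofs of the main results}
\label{section proofs}

\begin{proof}[Proof of Proposition~\ref{SCR are umod}]
Let $\mathbf V$ satisfy $xy\approx(xy)^{n+1}$, let $\mathbf Y\subseteq\mathbf V$, and let $\mathbf Z$ be any variety. This identity holds in $\mathbf{SL}\vee\mathbf{ZM}$ too. So, by Lemma~\ref{reduction}, we may assume that $\mathbf V$, $\mathbf Y$ and $\mathbf Z$ contain $\mathbf{SL}$. Let $\nu$, $\eta$ and $\theta$ be their theories; then $\kappa\subseteq\nu\subseteq\eta$. Put $\alpha=\nu\vee(\eta\cap\theta)$. The triple $(\alpha,\eta,\theta)$ is admissible and $\alpha\vee\theta=\nu\vee\theta$. Proposition~\ref{modular law} gives
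\[
\nu\vee(\eta\cap\theta)=\eta\cap(\nu\vee\theta).
\]
These are the theories of the left and the right side of~\eqref{umod law}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MON theorem}]
The implication (i)~$\Rightarrow$~(ii) is Proposition~\ref{known MON}a).

(ii) $\Rightarrow$ (i). The greatest element of a lattice is upper-modular, and commutative varieties are covered by Proposition~\ref{known MON}b). Let $\mathbf V$ be completely regular. Then it satisfies $x\approx x^{n+1}$ for some $n\ge1$, and so does its image under the embedding of Proposition~\ref{embedding}. By Proposition~\ref{SCR are umod}, this image is upper-modular in $\mathbb{SEM}$, and hence in every sublattice containing it. Therefore $\mathbf V$ is upper-modular in $\mathbb{MON}$.

(ii) $\Leftrightarrow$ (iii). The variety $\mathbf D$ contains the five-element monoid $\{1,a,b,ab,0\}$ in which $a^2=b^2=ba=0$. This monoid is neither commutative nor a union of groups, so (ii) implies (iii). The converse is Proposition~\ref{known MON}c).
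\end{proof}

\begin{proof}[Proof of Corollary~\ref{umod not codistr}]
The varieties of periodic groups form a sublattice of $\mathbb{MON}$, and this sublattice is not distributive~\cite{Higman-67}. So, as observed in~\cite[Section~1]{Gusev-18}, one of them is not codistributive in $\mathbb{MON}$. By Theorem~\ref{MON theorem}, all of them are upper-modular.
\end{proof}

The codistributive elements of $\mathbb{MON}$ are not described by our results. We do not know the answer even to the following question.

\begin{question}
Is every variety of idempotent monoids a codistributive element of $\mathbb{MON}$?
\end{question}

\begin{proof}[Proof of Theorem~\ref{SEM theorem}]
Necessity is Proposition~\ref{known SEM}. Condition~(a) is sufficient by Proposition~\ref{SCR are umod}, and (c) is dual to~(b). So let $\mathbf V=\mathbf K\vee\mathbf P$, where $\mathbf K$ is completely regular and $\mathbf{RZ}\nsubseteq\mathbf K$. Choose $n\ge1$ such that $\mathbf K$ is contained in $\mathbf{CR}_n=\var\{x\approx x^{n+1}\}$. For $\mathbf X\subseteq\mathbf V$, put $\overline{\mathbf X}=\mathbf X\wedge\mathbf{CR}_n$.

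\emph{Step} 1: \emph{some identities.} By Lemma~\ref{word problem P}, the variety $\mathbf V$ satisfies
\begin{align}
xy&\approx x^{n+1}y,\label{id1}\\
\mathbf w&\approx\mathbf w^{n+1}\quad\text{if the last letter of $\mathbf w$ is multiple in $\mathbf w$}.\label{id2}
\end{align}
We claim that $\overline{\mathbf V}$ satisfies
\begin{equation}
\label{id3}
\mathbf{ws}^n\approx\mathbf w\quad\text{if }\con(\mathbf s)\subseteq\con(\mathbf w).
\end{equation}
Consider values $a$ of $\mathbf w$ and $e$ of $\mathbf s^n$ under one substitution in a semigroup from $\mathbf K$. The elements $a$ and $ae$ lie in the same completely simple component. This component has only one $\mathcal L$-class, since $\mathbf{RZ}\nsubseteq\mathbf K$. So $a$ is a left multiple of $ae$, and $e^2=e$ gives $ae=a$. Thus~\eqref{id3} holds in $\mathbf K$. Now $\mathbf w^{n+1}\mathbf s^n\approx\mathbf w^{n+1}$ holds in both $\mathbf K$ and $\mathbf P$, hence in $\mathbf V$, and the claim follows.

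Furthermore, for every $\mathbf X\subseteq\mathbf V$,
\begin{equation}
\label{lifting}
\text{if $\overline{\mathbf X}$ satisfies $\mathbf u\approx\mathbf v$, then $\mathbf X$ satisfies $\mathbf u^{n+1}\approx\mathbf v^{n+1}$.}
\end{equation}
Indeed, $\mathbf u$ and $\mathbf v$ are joined by a chain of identities, each holding in $\mathbf X$ or in $\mathbf{CR}_n$. If $\mathbf p\approx\mathbf q$ holds in $\mathbf{CR}_n$, then $\con(\mathbf p)=\con(\mathbf q)$. So $\mathbf p^{n+1}\approx\mathbf q^{n+1}$ holds in $\mathbf K$ and in $\mathbf P$, and therefore in $\mathbf X$. Raising all words of the chain to the power $n+1$ proves~\eqref{lifting}.

\emph{Step} 2: \emph{a variety $\mathbf U$ with $\mathbf{SL}\subseteq\mathbf U$ and $\mathbf P\nsubseteq\mathbf U$ satisfies an identity}
\begin{equation}
\label{excluding P}
x^iy\approx x^jy\mathbf s^n,
\end{equation}
\emph{where $i,j\ge1$, $i\equiv j\equiv1\pmod n$, and $\mathbf s$ is a non-empty word with $\con(\mathbf s)\subseteq\{x,y\}$.}

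Take an identity $\mathbf u\approx\mathbf v$ of $\mathbf U$ that fails in $\mathbf P$. Its sides have equal contents. By Lemma~\ref{word problem P}, we may assume that $\mathbf u$ ends with a simple letter $y$, while the first occurrence of $y$ in $\mathbf v$ is not at the end of $\mathbf v$. Substituting a letter $x\ne y$ for all letters other than $y$, we get $x^ay\approx x^by\mathbf s$ with $a,b\ge0$ and $\mathbf s$ non-empty. Put $i=na+1$. Applying this identity $n$ times to $x^iy$ gives~\eqref{excluding P} with $j=i+n(b-a)=nb+1$.

Note that any identity of the form~\eqref{excluding P} holds in $\mathbf{ZM}$, holds in $\overline{\mathbf V}$ by~\eqref{id3}, and fails in $\mathbf P$ by Lemma~\ref{word problem P}.

\emph{Step} 3: \emph{if $\mathbf{SL}\vee\mathbf{ZM}\subseteq\mathbf X\subseteq\mathbf V$, then}
\begin{equation}
\label{decomposition}
\mathbf X=
\begin{cases}
\overline{\mathbf X}\vee\mathbf{ZM}&\text{if }\mathbf P\nsubseteq\mathbf X,\\
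\overline{\mathbf X}\vee\mathbf P&\text{if }\mathbf P\subseteq\mathbf X.
\end{cases}
\end{equation}
The right side is contained in $\mathbf X$. So we need to check that each of its non-trivial identities $\mathbf u\approx\mathbf v$ holds in $\mathbf X$.

Let $\mathbf P\nsubseteq\mathbf X$. By~\eqref{id1} and Step~2, $\mathbf X$ satisfies $xy\approx x^jy\mathbf s^n$. The last letter of the word $x^jy\mathbf s^n$ is multiple, so~\eqref{id2} shows that $\mathbf X$ satisfies $xy\approx(xy)^{n+1}$. Both $\mathbf u$ and $\mathbf v$ have length at least $2$. By~\eqref{lifting}, the identities $\mathbf u\approx\mathbf u^{n+1}\approx\mathbf v^{n+1}\approx\mathbf v$ hold in $\mathbf X$.

Let $\mathbf P\subseteq\mathbf X$. If the last letters of $\mathbf u$ and $\mathbf v$ are multiple, then the same three identities hold in $\mathbf X$ by~\eqref{id2} and~\eqref{lifting}. Otherwise Lemma~\ref{word problem P} gives $\mathbf u=\mathbf py$ and $\mathbf v=\mathbf qy$ with $y\notin\con(\mathbf p)=\con(\mathbf q)$. The words $\mathbf p$, $\mathbf q$ are non-empty since $\mathbf u\ne\mathbf v$. Substituting $\mathbf p^n$ for $y$ and using~\eqref{id3}, we see that $\overline{\mathbf X}$ satisfies $\mathbf p\approx\mathbf q$. By~\eqref{id1} and~\eqref{lifting}, $\mathbf X$ then satisfies $\mathbf py\approx\mathbf p^{n+1}y\approx\mathbf q^{n+1}y\approx\mathbf qy$.

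\emph{Step} 4: \emph{the equality~\eqref{umod law}.} Let $\mathbf Y\subseteq\mathbf V$ and let $\mathbf Z$ be any variety. The variety $\mathbf V$ contains $\mathbf{SL}\vee\mathbf{ZM}$, and by Lemma~\ref{reduction} we may assume that $\mathbf Y$ and $\mathbf Z$ do too. Put
\[
\mathbf X=\mathbf V\wedge(\mathbf Y\vee\mathbf Z)\quad\text{and}\quad\mathbf W=\mathbf Y\vee(\mathbf V\wedge\mathbf Z).
\]
Then $\mathbf{ZM}\subseteq\mathbf W\subseteq\mathbf X$. In view of~\eqref{decomposition}, it remains to show that $\overline{\mathbf X}\subseteq\mathbf W$, and that $\mathbf P\subseteq\mathbf X$ implies $\mathbf P\subseteq\mathbf W$.

By~\eqref{decomposition}, $\mathbf Y\subseteq\overline{\mathbf Y}\vee\mathbf P$. The variety $\overline{\mathbf V}$ is upper-modular by Proposition~\ref{SCR are umod}, so
\[
\overline{\mathbf X}=\overline{\mathbf V}\wedge(\mathbf Y\vee\mathbf Z)\subseteq\overline{\mathbf V}\wedge(\overline{\mathbf Y}\vee\mathbf P\vee\mathbf Z)=\overline{\mathbf Y}\vee\bigl(\overline{\mathbf V}\wedge(\mathbf P\vee\mathbf Z)\bigr).
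\]
If $\mathbf u\approx\mathbf v$ holds in $\mathbf Z$, then $\con(\mathbf u)=\con(\mathbf v)$ and $\mathbf u^{n+1}\approx\mathbf v^{n+1}$ holds in $\mathbf P\vee\mathbf Z$. Hence $\mathbf u\approx\mathbf v$ holds in $\overline{\mathbf V}\wedge(\mathbf P\vee\mathbf Z)$. The latter variety is thus contained in $\mathbf V\wedge\mathbf Z$, and $\overline{\mathbf X}\subseteq\mathbf W$.

Finally, suppose that $\mathbf P\nsubseteq\mathbf W$. Then $\mathbf P\nsubseteq\mathbf Y$ and $\mathbf P\nsubseteq\mathbf Z$. By Step~2, $\mathbf Z$ satisfies an identity of the form~\eqref{excluding P}. By~\eqref{decomposition}, $\mathbf Y\subseteq\overline{\mathbf V}\vee\mathbf{ZM}$, so this identity holds in $\mathbf Y\vee\mathbf Z$. It fails in $\mathbf P$, whence $\mathbf P\nsubseteq\mathbf X$. Therefore $\mathbf X=\mathbf W$.
\end{proof}

\end{document}
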